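\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sbs}{\subseteq}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\len}{len}
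\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Free spaces isomorphic to $L$-embedded spaces]{On Lipschitz-free spaces that are isomorphic to $L$-embedded spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Banach space $Z$ is \emph{$L$-embedded} if it is an $\ell_1$-summand of $Z^{**}$. We determine the proper metric spaces $M$ whose Lipschitz-free space $\F(M)$ is isomorphic to an $L$-embedded space. This happens if and only if $\F(M)$ is isomorphic to a subspace of such a space, and if and only if, in some equivalent metric, paths that approach a compact set without lying in it fail to be geodesic by a proportional amount. In that case $\F(M)$ is the direct sum of an $L_1$-space and the dual of a subspace of $c_0$. As a consequence, a separable metric space whose free space embeds into an $L$-embedded space has a rectifiable part of $\sigma$-finite length.
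\end{abstract}

\maketitle

\section{Introduction}

The position of the Lipschitz-free space $\F(M)$ (see \S\ref{ss:free}) inside its bidual has been studied since the work of Godefroy and Kalton \cite{GK}, largely because of its bearing on the Lipschitz classification of Banach spaces. When $M$ is a separable Banach space, complementation in the bidual is now understood. C\'uth, Kalenda and Kaplick\'y proved it in finite dimension \cite{CKK}, and C\'uth and Kalenda showed that it holds exactly when $M$ is isomorphic to a Hilbert space \cite{CK}.

Braga, Gartland, Lancien, Motakis, Perneck\'a and Schlumprecht studied the stronger property of being $L$-embedded. They proved that $\F(X)$ fails it for every Banach space $X$ of dimension at least two \cite{B1}, and that $\F(M)$ has it when $M$ is proper, geodesic and of locally finite length \cite{B2}. They suggest that it is a one-dimensional phenomenon. Free spaces over compact purely $1$-unrectifiable spaces are also $L$-embedded, by \cite[Theorem B]{AGPP} and \cite[Theorem 6.6]{Kalton}.

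These results concern one particular norm. The consequences for which $L$-embeddedness is used, such as complementation in the bidual, weak sequential completeness \cite{Godefroy} and property $(X)$ \cite{Pfitzner}, do not depend on the norm. We therefore ask which free spaces become $L$-embedded after renorming, and we answer this for all proper metric spaces.

The answer is stated in terms of paths $\gamma$ which may have jumps. The \emph{excess} $\exc(\gamma)$ is the total variation of $\gamma$ minus the distance between its endpoints, and $\len(\gamma,B)$ is the length that $\gamma$ spends in a set $B$, jumps not included. We say that a metric has \emph{costly detours} if, for some $c>0$ and every compact set $A$,
\[
\exc(\gamma)\ge c\,\len(\gamma,M\setminus A)-o(1)
\]
as the image of $\gamma$ is confined to smaller and smaller neighborhoods of $A$ (Definition~\ref{def:detour}).

\begin{theorem*}[Theorem~\ref{thm:main}]
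For a proper metric space $M$, the following are equivalent.
\begin{enumerate}
\item $\F(M)$ is isomorphic to an $L$-embedded space.
\item $\F(M)$ is isomorphic to a subspace of an $L$-embedded space.
\item Some bi-Lipschitz equivalent metric on $M$ has costly detours.
\item $\F(M)$ is isomorphic to $L_1[0,1]\oplus W^*$ or to $W^*$, for some closed subspace $W$ of $c_0$.
\end{enumerate}
The implication $(2)\Rightarrow(3)$ holds for every metric space.
\end{theorem*}

The theorem confirms the suggestion of \cite{B2} in the isomorphic category. If $M$ is separable and satisfies (2), then a single set of $\sigma$-finite length carries all of its rectifiable curves (Corollary~\ref{cor:onedim}). Thus the free spaces over the plane, the Sierpi\'nski carpet and the Heisenberg group embed into no $L$-embedded space. Having $\sigma$-finite length is not sufficient (Corollary~\ref{cor:product}), but having locally finite length is, with no geodesic hypothesis (Corollary~\ref{cor:finite}).

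The closest earlier non-embedding results concern the target $L_1$. The case of the plane is due to Kislyakov \cite{Kislyakov} and to Naor and Schechtman \cite{NS}. Kania and K\k{a}kol \cite{KK} recently treated products of a linear set of positive measure with a Cantor set, for all strongly weakly compactly generated targets. They also test against functions that oscillate along nearby curves. Statement (4) extends, up to isomorphism, the description of the purely $1$-unrectifiable case given by \cite{AGPP} and \cite{Kalton}.

Most of the work lies in $(3)\Rightarrow(4)$. We cut the rectifiable part of $M$ into cells. Near each cell we replace a Lipschitz function by a function of one variable, and the detour inequality lets us do so while reducing the slope off the cell by a fixed factor. Because of this gain, infinitely many replacements can be composed. The resulting operators split off $L_1$ and produce a predual of the complement, which embeds into $c_0$ by a theorem of Godefroy, Kalton and Lancien \cite{GKL}.

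We do not characterize $L$-embeddedness of the canonical norm. Nor do we obtain a characterization for non-proper spaces, where (3) does not imply (2) (Remark~\ref{rem:nonproper}).

\medskip\noindent\textbf{AI usage statement.} This paper was written by an AI system.

\section{Notation and preliminaries}

\subsection{Banach spaces and $L$-embeddability}

Scalars are real. A Banach space $Z$ is \emph{$L$-embedded} if there is a projection $P$ of $Z^{**}$ onto $Z$ with $\|\zeta\|=\|P\zeta\|+\|\zeta-P\zeta\|$ for all $\zeta\in Z^{**}$. The class contains the $L_1$-spaces, the preduals of von Neumann algebras, $L_1/H^1_0$ and the duals of subspaces of $c_0$, and it is closed under $\ell_1$-sums \cite[Sections III.1 and IV.1]{HWW}. We use the following result of \cite{GKL} in the form given in \cite[Theorem 2.9]{JLPS}.

\begin{theorem}\label{thm:GKL}
Let $W$ be a separable Banach space and $t>0$. Suppose that for each $f\in W$ of norm one there is a closed finite-codimensional subspace $W_f$ such that $\|f+g\|\le1$ whenever $g\in W_f$ and $\|g\|\le t$. Then $W$ is isomorphic to a subspace of $c_0$.
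\end{theorem}

\subsection{Lipschitz-free spaces}\label{ss:free}

Let $(M,d)$ be a metric space with base point $0$. It is \emph{proper} if its closed balls $B(p,r)$ are compact. For $f\colon M\to\R$ we write $\|f\|$ for its Lipschitz constant and $\Lip(f;B)$ for that of $f|_B$. We put
\[
\lip f(p)=\lim_{r\to0}\Lip(f;B(p,r)),\qquad
\lip f(\infty)=\lim_{r\to\infty}\ \sup_{d(x,0)\ge r,\ y\neq x}\frac{|f(x)-f(y)|}{d(x,y)} .
\]
The supremum of the empty set is $0$. When two points $x,y$ are under discussion, $\Delta f$ means $f(x)-f(y)$.

The space $\Lip_0(M)$ consists of the Lipschitz functions modulo constants. The \emph{Lipschitz-free space} $\F(M)$ is the closed span in $\Lip_0(M)^*$ of the functionals $\delta_x\colon f\mapsto f(x)-f(0)$. We have $\F(M)^*=\Lip_0(M)$, and on bounded sets the weak$^*$ topology is that of pointwise convergence. Also, $\F(N)\sbs\F(M)$ for $N\sbs M$. See \cite{Weaver} for these facts.

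\subsection{Fragments and Kirchheim's theorems}

A \emph{fragment} is a Lipschitz map $\gamma\colon K\to M$, where $K\sbs\R$ is compact and nonempty. Its endpoints are $\gamma_-=\gamma(\min K)$ and $\gamma_+=\gamma(\max K)$. The \emph{gaps} of $K$ are the bounded components of $\R\setminus K$. Real functions on $K$ are always extended affinely across the gaps. The speed $|\dot\gamma|(t)=\lim_{s\to t}d(\gamma(s),\gamma(t))/|s-t|$ exists for almost every $t\in K$ \cite[Theorem 2]{Kirchheim}. For a Borel set $B$, put
\begin{gather*}
\len(\gamma,B)=\int_{\gamma^{-1}(B)}|\dot\gamma|,\qquad
V(\gamma)=\len(\gamma,M)+\sum_{(s,t)\text{ gap}}d(\gamma(s),\gamma(t)),\\
\exc(\gamma)=V(\gamma)-d(\gamma_-,\gamma_+).
\end{gather*}
For every Lipschitz function $f$,
\begin{equation}\label{eq:FTC}
f(\gamma_+)-f(\gamma_-)=\int_K(f\circ\gamma)'+\sum_{(s,t)\text{ gap}}\big(f(\gamma(t))-f(\gamma(s))\big),
\end{equation}
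so $\exc(\gamma)\ge0$. The map $f\mapsto(f\circ\gamma)'\in L_\infty(K)$ is weak$^*$-to-weak$^*$ continuous. We say that $f$ has \emph{slope at most $s$ on $B$} if $|(f\circ\gamma)'|\le s|\dot\gamma|$ almost everywhere on $\gamma^{-1}(B)$, for every fragment $\gamma$.

Let $\Hh^1$ be the one-dimensional Hausdorff measure and $\beta\in(0,1)$. A compact set $\Gamma\sbs M$ with $\Hh^1(\Gamma)>0$ is \emph{$\beta$-straight} if it has a \emph{coordinate} $\tau\colon\Gamma\to\R$ with $\beta d(x,y)\le|\Delta\tau|\le d(x,y)$. We extend each coordinate to a $1$-Lipschitz function on $M$, and $\tau^{-1}$ denotes the inverse of $\tau|_\Gamma$.

\begin{theorem}[{\cite[Lemma 4 and Corollary 8]{Kirchheim}}]\label{thm:Kirchheim}
Let $\gamma\colon K\to M$ be a fragment, $B$ a Borel set and $\beta\in(0,1)$. Then $\len(\gamma,B)=0$ if and only if $\Hh^1(B\cap\gamma(K))=0$. Up to an $\Hh^1$-null set, $B\cap\gamma(K)$ is a countable disjoint union of $\beta$-straight sets.
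\end{theorem}

\subsection{Flattening}

The next lemma turns a bound on the slope into a bound on $\lip$. It is a variant of a lemma of Bate \cite[Lemma 3.4]{Bate}; see also \cite{AGPP}.

\begin{lemma}\label{lem:flat}
Let $M$ be proper, let $f$ be $1$-Lipschitz with slope at most $s<1$ on $F$, and let $\eps>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $F$ is compact and $s>0$, there is a $1$-Lipschitz $g$ with $|g-f|\le\eps$ on $M$ and $\lip g\le s$ on $F$.
\item If $A$ is nonempty and closed and $F$ is a relatively closed subset of $M\setminus A$, there is a $(1+\eps)$-Lipschitz $g$ with $g=f$ on $A$ and $\lip g(p)\le s+\eps\min\{1,d(p,A)\}$ for $p\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $\delta>0$, call a step from $x$ to $y$ \emph{cheap} if $d(x,y)\le\delta$ and both points are within $\delta$ of $F$. Cheap steps cost $s\,d(x,y)$ and other steps cost $d(x,y)$. Let $g(x)$ be the infimum, over finite chains $x_0,\dots,x_N=x$, of $f(x_0)$ plus the cost of the chain. It suffices to prove that $g\ge f-\eps$ for some $\delta$, as the other properties are then clear.

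If this fails, then for each $\delta=1/n$ there is a chain whose cost is less than $f(x_N)-f(x_0)-\eps$. Delete the initial and final steps that are not cheap, and merge consecutive steps that are not cheap. Now all points of the chain are within $\delta$ of $F$. Its length is therefore at most $(\diam F+2)/s$.

Parametrize the points of each chain by arc length. Along a subsequence, the lengths converge to some $\Lambda$ and the graphs converge to the graph of a $1$-Lipschitz fragment $\gamma\colon K\to F$, with $\{0,\Lambda\}\sbs K\sbs[0,\Lambda]$. The parameter intervals of the cheap steps eventually lie in any given neighborhood of $K$. Hence the lower limit of the costs is at least $\Lambda-(1-s)|K|$. By \eqref{eq:FTC}, this number is at least $f(\gamma_+)-f(\gamma_-)$, a contradiction.

(b) Take a locally finite partition of unity $(\psi_i)_{i\ge1}$ on $M\setminus A$, made of Lipschitz functions with compact supports in $M\setminus A$. Choose $\eps_i\in(0,1-s)$ with $\eps_i(1+\|\psi_i\|)\le2^{-i}\eps\min\{1,d(\supp\psi_i,A)\}$. By (a) there are $1$-Lipschitz functions $g_i$ with $|g_i-f|\le\eps_i$ and $\lip g_i\le s+\eps_i$ on $F\cap\supp\psi_i$. Put $g=f+\sum_i\psi_i(g_i-f)$. Both estimates follow from
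\[
\Delta g=\Big(1-\sum_i\psi_i(x)\Big)\Delta f+\sum_i\psi_i(x)\Delta g_i+\sum_i(g_i-f)(y)\,\Delta\psi_i .\qedhere
\]
\end{proof}

\section{Metric spaces with costly detours}

\begin{definition}\label{def:detour}
A metric space $(M,d)$ has \emph{costly detours} if there is $c\in(0,1)$ with the following property. For every compact $A\sbs M$ and every $\eps>0$ there is $\delta>0$ such that each fragment $\gamma$ with image in $\{x:d(x,A)<\delta\}$ satisfies
\begin{equation}\label{eq:detour}
\exc(\gamma)\ge c\,\len(\gamma,M\setminus A)-\eps .
\end{equation}
\end{definition}

\subsection{From linear embeddings to detours}

The first lemma is a standard type of estimate in $L$-embedded spaces (compare \cite[Lemme 4]{Godefroy}).

\begin{lemma}\label{lem:midpoint}
Let $Z$ be $L$-embedded, and let $T\colon\F(M)\to Z$ be bounded with $\|T\mu\|\ge\kappa\|\mu\|$, where $\kappa>0$. Let $(\mu_n)$ be bounded in $\F(M)$. Let $(F_k)$ be $1$-Lipschitz functions tending to $0$ pointwise, with $\lim_n\langle F_k,\mu_n\rangle=a$ for every $k$. Then, for every $z\in Z$,
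\[
\limsup_n\tfrac12\big(\|z+T\mu_n\|+\|z-T\mu_n\|\big)\ge\|z\|+\kappa a/2 .
\]
\end{lemma}

\begin{proof}
Let $\zeta\in Z^{**}$ be a weak$^*$ cluster point of $(T\mu_n)$. Choose $z_k^*\in Z^*$ of norm at most $1/\kappa$ with $T^*z_k^*=F_k$, and let $z^*$ be a weak$^*$ cluster point of $(z_k^*)$. Then $T^*z^*=0$, so $\langle\zeta,z_k^*-z^*\rangle=a$ for all $k$. Since $P\zeta\in Z$, the numbers $\langle\zeta-P\zeta,z_k^*-z^*\rangle$ cluster at $a$. Hence $\|\zeta-P\zeta\|\ge\kappa a/2$. The upper limit in the statement is at least
\[
\tfrac12\big(\|z+\zeta\|+\|z-\zeta\|\big)=\tfrac12\big(\|z+P\zeta\|+\|z-P\zeta\|\big)+\|\zeta-P\zeta\|\ge\|z\|+\kappa a/2.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:necessity}
Let $M$ be a metric space and $T$ an isomorphic embedding of $\F(M)$ into an $L$-embedded space. Then the equivalent metric $(x,y)\mapsto\|T(\delta_x-\delta_y)\|$ has costly detours.
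\end{theorem}

\begin{proof}
Replace $d$ by the new metric. Then $\kappa\|\mu\|\le\|T\mu\|\le\|\mu\|$ for some $\kappa\in(0,1]$. Suppose that \eqref{eq:detour} fails with $c=\kappa/2$ for some $A$ and $\eps$. We get fragments $\gamma_n$ within $1/n$ of $A$ such that $\exc(\gamma_n)<ca_n-\eps$, where $a_n=\len(\gamma_n,M\setminus A)$. Since $a_n\le V(\gamma_n)$ and $c<1$, the numbers $V(\gamma_n)$ are bounded. We may assume that $a_n\to a$, that $V(\gamma_n)\to v$, and that the endpoints converge to $x,y\in A$. Thus
\begin{equation}\label{eq:bad}
v\le d(x,y)+ca-\eps .
\end{equation}

Fix $n\ge2$. By Theorem~\ref{thm:Kirchheim}, the image of $\gamma_n$ contains disjoint $(1-1/n)$-straight sets $\Gamma_1,\dots,\Gamma_N$, disjoint from $A$, whose union $\Gamma$ satisfies $\len(\gamma_n,\Gamma)\ge a_n-1/n$. Let $\tau_i$ be their coordinates. For small $t>0$, define $f_n=\dist(\tau_i(\cdot),t\Z)$ on $\Gamma_i$, and $f_n=0$ on $\{d(\cdot,\Gamma)\ge t\}$. This function is $1$-Lipschitz. Extend it to a nonnegative $1$-Lipschitz function on $M$. Almost everywhere on $\gamma_n^{-1}(\Gamma)$ we have $|(f_n\circ\gamma_n)'|\ge(1-1/n)|\dot\gamma_n|$. For small $t$, the support of $f_n$ is at positive distance from $A$ and lies within $2/n$ of $A$. It follows that $\int|(f_n\circ\gamma_n)'|\to a$, where the integral is over the domain of $\gamma_n$. After passing to a subsequence, the supports are pairwise disjoint.

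Let $\sigma_n$ be the sign of $(f_n\circ\gamma_n)'$, and define $\mu_n\in\F(M)$ by $\langle f,\mu_n\rangle=\int\sigma_n\,(f\circ\gamma_n)'$. The functions $F_k=\sup_{n\ge k}f_n$ are $1$-Lipschitz and tend to $0$ pointwise. Since $\sigma_n=0$ almost everywhere on $\{f_n\circ\gamma_n=0\}$, we have $\langle F_k,\mu_n\rangle=\langle f_n,\mu_n\rangle\to a$ for $n\ge k$.

Put $\nu_n=\delta_{(\gamma_n)_+}-\delta_{(\gamma_n)_-}$. By \eqref{eq:FTC} and $1\pm\sigma_n\ge0$,
\[
\|\nu_n\pm\mu_n\|\le V(\gamma_n)\pm\int\sigma_n|\dot\gamma_n| .
\]
Lemma~\ref{lem:midpoint}, with $z=\lim_nT\nu_n$, now gives $v\ge d(x,y)+ca$. This contradicts \eqref{eq:bad}.
\end{proof}

\subsection{Two consequences of the detour inequality}

\begin{lemma}\label{lem:countable}
Let $M$ be separable with costly detours. Every family of fragments of positive length with pairwise disjoint images is countable. Consequently, for each $\beta\in(0,1)$ there are countably many disjoint $\beta$-straight sets $\Gamma_k$ such that $\len(\gamma,M\setminus\bigcup_k\Gamma_k)=0$ for every fragment $\gamma$.
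\end{lemma}

\begin{proof}
Restrict each fragment of the family to a short interval starting at a density point of its domain, which is also a Lebesgue point of the speed at which the speed is positive. We may thus assume that each member satisfies $\exc(\gamma)<\frac c2\len(\gamma,M)$.

The nonempty compact subsets of $M$ form a separable space for the Hausdorff metric. If the family is uncountable, we can therefore find distinct members $\gamma,\gamma_1,\gamma_2,\dots$ such that the images and lengths of the $\gamma_n$ converge to those of $\gamma$. This contradicts \eqref{eq:detour}, with $A$ the image of $\gamma$. For the last assertion, take a maximal disjoint family of $\beta$-straight sets and use Theorem~\ref{thm:Kirchheim}.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $M$ have costly detours with constant $c$. Let $A$ be compact, $f$ be $1$-Lipschitz and $\eps>0$. There are an open set $U\supseteq A$ and a $1$-Lipschitz $g$ such that $|g-f|\le\eps$ on $U$ and $g$ has slope at most $1-c$ on $U\setminus A$.
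\end{lemma}

\begin{proof}
Let $U$ be the neighborhood of $A$ given by Definition~\ref{def:detour}. For $x\in U$, put
\[
g(x)=\inf\big\{f(\gamma_-)+V(\gamma)-c\len(\gamma,M\setminus A)\big\},
\]
where the infimum is over the fragments in $U$ with $\gamma_+=x$. Then $f-\eps\le g\le f$ by \eqref{eq:detour}. Concatenating fragments gives $|g(\gamma_+)-g(\gamma_-)|\le V(\gamma)-c\len(\gamma,M\setminus A)$ for every fragment in $U$. Applied to two-point fragments, this shows that $g$ is $1$-Lipschitz. Applied to short restrictions of a given fragment, it gives the bound on the slope. Finally, extend $g$ to $M$.
\end{proof}

\section{The free space of a proper space with costly detours}

Throughout \S\S\ref{ss:cells}--\ref{ss:predual}, $M$ is proper and has costly detours with constant $c$. Fix $\beta\in(\frac12,1)$ with $1-c<\beta^7$, and $\eta\in(0,\frac18]$ with $1+6\eta\le1/\beta$. Put
\[
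q=\beta^2,\qquad \eps_m=10^{-4}2^{-m}\quad(m\ge0),
\]
and fix integers $n_m\ge4e^{1/\eps_m}/\eps_m$. Constants implied by $\lesssim$ and $O(\cdot)$ depend only on $\beta$.

\subsection{Cells}\label{ss:cells}

We shall construct finite families $\Cc_m$, $m\ge1$, of $\beta$-straight sets, called the \emph{cells of generation $m$}. Each $C\in\Cc_m$ comes with a coordinate $\tau_C$, a number $\ell_C>0$, and a Lipschitz function $\pi_C$ on $M$ with $\pi_C(C)\sbs[-\ell_C,\ell_C]$. We write
\begin{gather*}
r_C=\ell_C/4,\qquad r_C'=e^{-1/\eps_m}r_C,\qquad h_C=\ell_C/n_m\le\eps_mr_C',\\
N_C=\{x:d(x,C)\le r_C\},\qquad O_C=\{x:d(x,C)<r_C'\}.
\end{gather*}
The unions of the sets $C$, $N_C$ and $O_C$ over $C\in\Cc_m$ are denoted by $A_m$, $N_m$ and $O_m$, and $R=\bigcup_mA_m$.

Put $K_C=\tau_C(C)$ and $D_Cf=(f\circ\tau_C^{-1})'\in L_\infty(K_C)$. We partition $K_C$ into the sets
\[
K_{C,i}=\tau_C\big(\{a\in C:(i-1)h_C<\pi_C(a)\le ih_C\}\big),\qquad -n_m<i\le n_m,
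\]
where the points with $\pi_C(a)=-\ell_C$ are included in the first set.

\begin{proposition}[Cells]\label{prop:cells}
These objects, and numbers $\varrho_m>0$ with $\varrho_{m+1}\le\varrho_m/2$, can be chosen so that the following hold for all $m$ and all $C\in\Cc_m$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\len(\gamma,M\setminus R)=0$ for every fragment $\gamma$.
\item The sets $N_C$, $C\in\Cc_m$, are pairwise disjoint and have diameter at most $\varrho_m$. Moreover, $d(N_m,A_j)>\varrho_m$ for $j<m$.
\item $|\pi_C-\tau_C|\le\eta h_C$ on $C$. For $|i|\le n_m$ there is $a_{C,i}\in C$ with $|\tau_C(a_{C,i})-ih_C|\le3\eta h_C$.
\item $\int_{K_{C,i}}D_C\pi_C\ge h_C/2$ for every $i$.
\item $\|\pi_C\|\le5$, and $\lip\pi_C\le\beta^4$ on $N_C\setminus C$. Moreover, $\Lip(\pi_C;C')\le\beta^4$ for every cell $C'$ of later generation that meets $N_C$.
\item $\lip\pi_C(p)\le\min\{\eps_m,d(p,C)\}$ for $p\in N_C\setminus\big(C\cup\bigcup_{j>m}O_j\big)$.
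\end{enumerate}
\end{proposition}

\begin{proof}
We first construct the cells by induction, together with provisional functions $\pi_C^0$ satisfying
\begin{equation}\label{eq:prov}
\|\pi_C^0\|\le4,\qquad \lip\pi_C^0\le\beta^6\ \text{ on }N_C\setminus C .
\end{equation}
Take the sets $\Gamma_k$ of Lemma~\ref{lem:countable}, and assign one of them to each $m$ so that each is assigned infinitely often. If there are none, take no cells.

\emph{The inductive step.} Let $\Gamma$, with coordinate $\tau$, be assigned to $m$, and let $\Gamma'=\Gamma\setminus\bigcup_{j<m}A_j$. If $\Gamma'$ is null, put $\Cc_m=\emptyset$ and $\varrho_m=\varrho_{m-1}/2$, where $\varrho_0=1$. Otherwise choose a compact $A\sbs\Gamma'$ such that $K=\tau(A)$ has at least half the measure of $\tau(\Gamma')$. Choose $\varrho_m\le\varrho_{m-1}/2$ so small that $2\varrho_m<d(A,A_j)$ for $j<m$, and
\begin{equation}\label{eq:later}
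\Lip(\pi^0_{C'};B(p,\varrho_m))\le\beta^5\quad\text{for every earlier cell $C'$ and every $p\in A\cap N_{C'}$.}
\end{equation}
This is possible by \eqref{eq:prov} and compactness.

Apply Lemma~\ref{lem:dual} to $A$ and $\tau$, and then Lemma~\ref{lem:flat}(b). We obtain a $2$-Lipschitz function $\phi$ which is $1$-Lipschitz on $A$, is as close to $\tau$ on $A$ as we wish, and satisfies $\lip\phi\le\beta^7$ on $U\setminus A$ for some open $U\supseteq A$. Let $\Phi=\phi\circ\tau^{-1}$ on $K$. Then $|\Phi'|\le1/\beta$, and $\int_K\Phi'$ is as close to $|K|$ as we wish. Since $\beta/(1+\beta)>1/4$, we can arrange that $G=\{t\in K:\Phi'(t)\ge\beta\}$ has measure at least $|K|/4$.

By Lebesgue's differentiation theorem, for almost every $t_0\in G$ and all small $\ell>0$,
\begin{equation}\label{eq:Leb}
\int_{t_0-2\ell}^{t_0+2\ell}\big(|\Phi'/\alpha-1|+\mathbf 1_{\R\setminus K}\big)\le\eta h,\qquad\text{where }\alpha=\Phi'(t_0),\ h=\ell/n_m .
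\end{equation}
By Vitali's theorem, choose finitely many disjoint intervals $J=[t_0-2\ell,t_0+2\ell]$ of this kind, with total length at least $|K|/5$. We require $6\ell\le\varrho_m$ and $\ell<d(A,M\setminus U)$. For each of them put $\Psi=(\Phi-\Phi(t_0))/\alpha$ and define
\[
C=\{a\in A:\tau(a)\in J,\ |\Psi(\tau(a))|\le\ell\},\qquad \tau_C=\tau-t_0,\qquad \ell_C=\ell .
\]
Let $\pi_C^0$ be the function $(\phi-\Phi(t_0))/\alpha$ truncated to $[-\ell,\ell]$.

By \eqref{eq:Leb}, $|\Psi(t)-(t-t_0)|\le\eta h$ on $J$. Thus $\tau(C)$ lies within $5\ell/4$ of $t_0$, and $\tau(N_C)\sbs J$. This gives (b). Near a point of $(A\cap N_C)\setminus C$ the function $\pi^0_C$ is constant, so \eqref{eq:prov} holds. Every subinterval of $J$ of length $2\eta h$ meets $K$, which gives (c) for $\pi_C^0$. The set $K_{C,i}$ contains all points of $K-t_0$ in $((i-1+\eta)h,(i-\eta)h)$. Hence, by \eqref{eq:Leb}, both $|K_{C,i}|$ and the integral in (d) are at least $(1-3\eta)h\ge h/2$.

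In particular $|K_C|\ge\ell$. So $\tau(A_m)$ takes up at least $1/40$ of the measure of $\tau(\Gamma')$. It follows that $R$ covers each $\Gamma_k$ up to a null set, which proves (a).

\emph{The final functions.} All cells have now been chosen. Fix $C\in\Cc_m$. The set $F$ in (f) is relatively closed in $M\setminus C$ and disjoint from $R$. By (a), every Lipschitz function has slope $0$ on $F$. Consider the metric
\[
d_C(x,y)=\max\{\beta^5d(x,y),|\Delta\pi^0_C|\}.
\]
It lies between $\beta^5d$ and $4d$, and $\pi^0_C$ is $1$-Lipschitz for it. Apply Lemma~\ref{lem:flat}(b) in this metric, with $A=C$, $s=0$ and a small $\eps$, and call the result $\pi_C$. It agrees with $\pi_C^0$ on $C$ and satisfies (f). Since $|\Delta\pi_C|\le(1+\eps)d_C(x,y)$, statement (e) follows from \eqref{eq:prov} and \eqref{eq:later}.
\end{proof}

Let $\U_C$ be the space of continuous functions $u\colon\R\to\R$ which are affine on each interval $[(i-1)h_C,ih_C]$, $-n_m<i\le n_m$, and constant on the two remaining half-lines. Define elements of $\F(M)$ by
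\[
\lambda_{C,i}(f)=\int_{K_{C,i}}D_Cf\Big/\int_{K_{C,i}}D_C\pi_C .
\]
By (c), $K_{C,i}\sbs[(i-1-\eta)h_C,(i+\eta)h_C]$. With (d), this gives
\begin{equation}\label{eq:lambda}
|\lambda_{C,i}(f)|\le8\Lip(f;C).
\end{equation}
If $u\in\U_C$ has slope $u_i$ on the $i$th interval, then $D_C(u\circ\pi_C)=u_iD_C\pi_C$ almost everywhere on $K_{C,i}$. Hence $\lambda_{C,i}(u\circ\pi_C)=u_i$.

\subsection{Smoothing operators}

For a Lipschitz function $f$ and $C\in\Cc_m$, let $I_Cf\in\U_C$ take the value $f(a_{C,i})$ at $ih_C$, and put $P_Cf=(I_Cf)\circ\pi_C$. By (c), consecutive points $a_{C,i}$ are at distance at most $\beta^{-2}h_C$. So, using (e),
\begin{equation}\label{eq:P}
\|I_Cf\|\le\beta^{-2}\Lip(f;C),\quad \|P_Cf\|\le20\Lip(f;C),\quad \Lip(P_Cf;C')\le q\Lip(f;C)
\end{equation}
for every later cell $C'$ that meets $N_C$. Given $a\in C$, choose $i$ with $|\pi_C(a)-ih_C|\le h_C/2$. Then $d(a,a_{C,i})\le2h_C$, and so $|P_Cf-f|(a)\le4h_C\|f\|$. Therefore
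\begin{equation}\label{eq:close}
|P_Cf-f|(x)\le21\|f\|\,(h_C+d(x,C))\qquad(x\in M).
\end{equation}

Let $\chi_C(x)$ be $\eps_m\log(r_C/d(x,C))$, truncated to $[0,1]$. This function equals $1$ on $O_C$ and vanishes off $N_C$. Define
\[
T_mf=f+\sum_{C\in\Cc_m}\chi_C\,(P_Cf-f).
\]
The operator $T_m$ is linear and fixes constants, and $|T_mf-f|\lesssim\varrho_m\|f\|$.

\begin{lemma}\label{lem:step}
Let $x,y\in M$. Put $t=\min\{\chi_C(x),\chi_C(y)\}$ if $x,y\in N_C$ for some $C\in\Cc_m$, and $t=0$ otherwise. Then
\[
|\Delta T_mf-(1-t)\Delta f-t\,\Delta P_Cf|\le84\,\eps_m\|f\|\,d(x,y).
\]
\end{lemma}

\begin{proof}
Fix $C\in\Cc_m$, put $w=P_Cf-f$, and assume $d(y,C)\le d(x,C)$. Then $\chi_C(x)\le\chi_C(y)$, and
\[
\Delta(\chi_Cw)=\chi_C(x)\Delta w+w(y)\Delta\chi_C,\qquad
|\Delta\chi_C|\le\frac{\eps_m\,d(x,y)}{\max\{d(y,C),r_C'\}} .
\]
By \eqref{eq:close}, $|w(y)\Delta\chi_C|\le42\eps_m\|f\|d(x,y)$. At most two cells contribute to $\Delta(T_mf-f)$.
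\end{proof}

The factor $q$ in \eqref{eq:P} keeps infinite products of the $T_m$ bounded, even when a perturbation of fixed size is added at each step.

\begin{lemma}\label{lem:bounded}
Let $n\ge0$ and $B\ge0$. For each cell $C$ of generation $m>n$, let $e_C$ be a $B$-Lipschitz function which vanishes where $d(\cdot,C)\ge r_C'/2$ and satisfies $|e_C|\le B\eps_mr_C'$. Define
\[
f_n=f,\qquad f_m=T_mf_{m-1}+\sum_{C\in\Cc_m}e_C\quad(m>n).
\]
Then $\sup_m\|f_m\|\lesssim\|f\|+B$, and $(f_m)$ converges uniformly.
\end{lemma}

\begin{proof}
Fix $k>n$ and let $L=\max_{n\le m\le k}\|f_m\|$. Let $s_m$ be the supremum of $\Lip(f_m;C')$ over the cells $C'$ of generation greater than $m$. Consider $x,y\in M$ and $n<m\le k$.

If $x,y\in O_C$ for some $C\in\Cc_m$, then $t=1$ in Lemma~\ref{lem:step}, and the added term contributes at most $Bd(x,y)$ to $|\Delta f_m|$. Otherwise, whenever some $e_C$ is nonzero at $x$ or $y$, we have $d(x,y)\ge r_C'/2$. The added term then contributes at most $4B\eps_md(x,y)$. Lemma~\ref{lem:step} and \eqref{eq:P} give
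\begin{align*}
s_m&\le\max\{s_{m-1},\,qs_{m-1}+B\}+84\eps_m(L+B),\\
\|f_m\|&\le\max\{\|f_{m-1}\|,\,20s_{m-1}+B\}+84\eps_m(L+B).
\end{align*}
Put $S=\max\{\|f\|,B/(1-q)\}$ and $\theta=84\sum_{m\ge1}\eps_m$. The first inequality yields $s_m\le S+\theta(L+B)$. The second then yields $L\le21S+21\theta(L+B)$. As $21\theta\le1/2$, we get $L\le43S$. Finally, $|f_m-f_{m-1}|\lesssim\varrho_m(\|f\|+B)$.
\end{proof}

Taking $B=0$, we obtain linear operators
\[
T^{(n)}f=\lim_{m\to\infty}T_m\cdots T_{n+1}f,\qquad \|T^{(n)}f\|\lesssim\|f\|,\qquad |T^{(n)}f-f|\lesssim\varrho_n\|f\| .
\]
They are local in the following sense.
\begin{enumerate}[label=(L\arabic*)]
\item $T^{(k)}f(x)$ depends only on the restriction of $f$ to $B(x,\varrho_k)$.
\item If $j\le n\le k$, then $T^{(n)}f=f$ on $A_j$, and $T^{(n)}f=T^{(k)}f$ on a neighborhood of $A_j$.
\end{enumerate}
Indeed, $T_mf(x)$ depends only on $f|_{B(x,\varrho_m)}$, and $\sum_{m>k}\varrho_m\le\varrho_k$. This gives (L1). Next, $T_k\cdots T_{n+1}f=f$ outside $\bigcup_{n<m\le k}N_m$, and this set is at distance more than $\varrho_k$ from $A_j$. This gives (L2).

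We write $C'\to p$ to mean that the generation of the cell $C'$ tends to infinity and $d(p,C')\to0$. The corresponding upper limit is $0$ if there are no such cells.

\begin{lemma}\label{lem:asymptotic}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $p\in C\in\Cc_n$ and $u\in\U_C$, then
\[
\limsup_{C'\to p}\ \max_i\big|\lambda_{C',i}\big(T^{(n)}(u\circ\pi_C)\big)\big|\le q\|u\| .
\]
\item If $p\notin R$, then for every Lipschitz $f$,
\[
\lip(T^{(n)}f)(p)\lesssim\eps_n\|f\|+\mathbf 1_{M\setminus\bigcup_{j>n}O_j}(p)\,\lip f(p).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $p\in M$ and $f$ with $\|f\|\le1$. Put $f_m=T_m\cdots T_{n+1}f$, and $s_{C'}=\Lip(f_{m-1};C')$ for $C'\in\Cc_m$, $m>n$. Let $a_k$ be the supremum of $s_{C'}$ over the cells of generation greater than $k$ with $d(p,C')\le\varrho_k$. Then $a_k$ decreases to $a=\limsup_{C'\to p}s_{C'}$. Put also
\[
b_k=\limsup_{C'\to p}\Lip(f_k;C'),\qquad l_k=\lip f_k(p),\qquad l=\liminf_kl_k .
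\]
Note that $b_k\le l_k$.

Let $n\le k<m$ and $x,y\in B(p,\varrho_k/2)$. A cell $C'$ of generation greater than $k$ with $x\in N_{C'}$ satisfies $d(p,C')\le\varrho_k$. Iterating Lemma~\ref{lem:step} and using \eqref{eq:P}, we get
\[
|\Delta f_m|\le\max\{|\Delta f_k|,\ 20a_kd(x,y)\}+O(\eps_k)d(x,y).
\]
If $x$ and $y$ lie in one cell of generation greater than $m$, then $20$ can be replaced by $q$. The second version gives $a\le\max\{b_k,qa_k\}+O(\eps_k)$. The first gives $\lip(T^{(n)}f)(p)\le\max\{l_k,20a_k\}+O(\eps_k)$. Let $k\to\infty$. Since $q<1$, we obtain
\begin{equation}\label{eq:al}
a\le\liminf_kb_k\le l,\qquad \lip(T^{(n)}f)(p)\le20\,l .
\end{equation}

(i) After scaling $u$, take $f=u\circ\pi_C$. Each $f_k$ equals $f$ near $p$, so $b_k\le\beta^4\|u\|$ by (e). On a cell $C'\in\Cc_m$ we have $T^{(n)}f=P_{C'}f_{m-1}$. Hence $|\lambda_{C',i}(T^{(n)}f)|\le\beta^{-2}s_{C'}$, and \eqref{eq:al} gives (i).

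(ii) If $p\notin N_m$, then $l_m=l_{m-1}$. If $p\in N_{C'}$ with $C'\in\Cc_m$, then Lemma~\ref{lem:step} gives
\begin{equation}\label{eq:lm}
l_m\le(1-\chi_{C'}(p))\,l_{m-1}+\chi_{C'}(p)\,\beta^{-2}s_{C'}\lip\pi_{C'}(p)+O(\eps_m).
\end{equation}
Suppose first that $p\in O_m$ for infinitely many $m$. For these $m$ we have $\chi_{C'}(p)=1$, and $\lip\pi_{C'}(p)\le\beta^4$ by (e). Hence $l\le qa\le ql$, and so $l=0$.

Otherwise, let $m_0$ be the largest $m>n$ with $p\in O_m$, or $m_0=n$ if there is none. For $m>n$ with $m\ge m_0$, statement (f) shows that the middle term of \eqref{eq:lm} is $O(\eps_m)$. If $m_0>n$, the first term vanishes at $m=m_0$, and thus $l\lesssim\eps_n$. If $m_0=n$, we get $l\le\lip f(p)+O(\eps_n)$. In all cases (ii) follows from \eqref{eq:al}.
\end{proof}

\subsection{Splitting off $L_1$}

Let $Y$ be the space of all $f\in\Lip_0(M)$ such that, for every cell $C$, there is $u_C^f\in\U_C$ with $D_Cf=D_C(u^f_C\circ\pi_C)$. The slopes of $u_C^f$ are the numbers $\lambda_{C,i}(f)$, so $u^f_C$ is unique up to a constant.

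\begin{proposition}\label{prop:split}
The space $Y$ is weak$^*$ closed. Let $Y_*=\F(M)/Y_\perp$. Then $\F(M)$ is isomorphic to $L_1[0,1]\oplus Y_*$ if there is at least one cell, and to $Y_*$ otherwise.
\end{proposition}

\begin{proof}
Let $L^0_\infty$ be the space of bounded families $v=(v_C)$, with $v_C\in L_\infty(K_C)$, that have integral zero over each $K_{C,i}$. It is the dual of the $\ell_1$-sum of the spaces $L_1(K_{C,i})/\R$. Each summand is isometric to $L_1[0,1]/\R$, which is isomorphic to $L_1[0,1]$. So the sum is isomorphic to $L_1[0,1]$ unless there are no cells.

Define $Q\colon\Lip_0(M)\to L_\infty^0$ by $(Qf)_C=D_Cf-\lambda_{C,i}(f)D_C\pi_C$ on $K_{C,i}$. This operator is bounded by \eqref{eq:lambda}, it is weak$^*$ continuous, and its kernel is $Y$. It suffices to find a weak$^*$ continuous right inverse of $Q$.

Given $v\in L^0_\infty$, put $H_C(t)=\int_{K_C\cap(-\infty,t]}v_C$. Each $t$ lies in the convex hull of at most two of the sets $K_{C,i}$. Hence $|H_C|\le4h_C\|v\|_\infty$. The functions
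\[
e_C=\big(1-2d(\cdot,C)/r_C'\big)^+\cdot(H_C\circ\tau_C)
\]
therefore satisfy the hypotheses of Lemma~\ref{lem:bounded} with $B=4\|v\|_\infty$. Let $Ev$ be the limit given by that lemma, with $n=0$ and $f=0$. Then $E$ is linear and bounded. It is weak$^*$ continuous, since each $f_m(x)$ depends weak$^*$ continuously on $v$ and the convergence is uniform for $v$ in the unit ball.

Later steps do not change the values on a cell $C\in\Cc_m$. Thus $Ev=P_Cf_{m-1}+H_C\circ\tau_C$ on $C$. The first term contributes $0$ to $(QEv)_C$ and the second contributes $v_C$. So $QEv=v$.
\end{proof}

\subsection{The complement is the dual of a subspace of $c_0$}\label{ss:predual}

We use the following criterion.

\begin{lemma}\label{lem:criterion}
Let $X$ be a weak$^*$ closed subspace of $\ell_\infty$, with predual $X_*=\ell_1/X_\perp$. Let $\omega$ be a continuous seminorm on $X$, and let $0<q<1$. Assume that:
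\begin{enumerate}[label=\textup{(\roman*)}]
\item $\dist(f,c_0)\le q\|f\|_\infty+\omega(f)$ for all $f\in X$;
\item every $f\in X$ is the weak$^*$ limit of a sequence $g_n\in X$ with $\omega(g_n)\to0$.
\end{enumerate}
Then $W=\ker\omega$ is isomorphic to a subspace of $c_0$, and $X_*$ is isomorphic to $W^*$.
\end{lemma}

\begin{proof}
Let $J$ be the canonical map from $X$ into the completion of $(X/W,\omega)$. The range $S$ of the injective operator $J^*$ consists of the functionals dominated by a multiple of $\omega$.

Let $\varphi\in X^*$ have norm at most $1$. Extending $\varphi$ to $\ell_\infty$, we can write $\varphi=x+\varphi_1$, where $x\in\ell_1$ and $\varphi_1\in c_0^\perp$ have norm at most $1$. By (i) and the Hahn--Banach theorem, $\varphi_1=\varphi'+s$ on $X$, with $\|\varphi'\|\le q$ and $|s|\le\omega$. Repeating this with $\varphi'$ and summing the geometric series, we get $X^*=X_*+S$. By (ii), $X_*\cap S=\{0\}$.

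The open mapping theorem now shows that $S$ is closed. By the closed range theorem, $S=W^\perp$. Hence $W^*=X^*/S$ is isomorphic to $X_*$, and in particular $W$ is separable.

Fix $q'\in(q,1)$, and let $f\in W$ have norm one. By (i), all but finitely many coordinates of $f$ have modulus at most $q'$. If $g\in W$ vanishes at the exceptional coordinates and $\|g\|_\infty\le1-q'$, then $\|f+g\|_\infty\le1$. So Theorem~\ref{thm:GKL} applies.
\end{proof}

For $f\in Y$ and $p\in C\in\Cc_n$, put $G_pf=T^{(n)}(u_C^f\circ\pi_C)$. For all other $p\in M\cup\{\infty\}$, put $G_pf=0$. Fix $\Lambda\ge1$, depending only on $\beta$, such that $\|G_pf\|\le q\Lambda\|u_C^f\|$ always holds. Then
\[
\omega(f)=\sup_{p\in M\cup\{\infty\}}\lip(f-G_pf)(p)
\]
is a continuous seminorm on $Y$.

\begin{proposition}\label{prop:density}
Every $f\in Y$ is the pointwise limit of a bounded sequence $g_n\in Y$ with $\omega(g_n)\to0$.
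\end{proposition}

\begin{proof}
Assume $\|f\|\le1$ and $f(0)=0$. Fix $n$, and write $A=A_1\cup\dots\cup A_n$ and $O=\bigcup_{j>n}O_j$. We modify $f$ four times.

\emph{Step 1.} Choose $\rho\ge n$ such that $B(0,\rho)$ is a neighborhood of $A$. Let $f_1$ be the product of $f$ and $\min\{1,(2-d(\cdot,0)/\rho)^+\}$. Then $\|f_1\|\le3$, and $f_1$ has bounded support.

\emph{Step 2.} Let $C$ be a cell of generation at most $n$. The function $w=(f-u_C^f\circ\pi_C)\circ\tau_C^{-1}$ has derivative zero almost everywhere on $K_C$. Replace $w'$ by $0$ on a small neighborhood of $K_C$ and integrate. This gives a function $w_C$ on $\R$ with $\|w_C\|\lesssim1$, which is locally constant near $K_C$ and as close to $w$ on $K_C$ as we wish. Given $\kappa>0$, we may therefore assume that
\[
z_C=u_C^f\circ\pi_C+w_C\circ\tau_C-f_1
\]
satisfies $|z_C|\le\kappa$ on $C$. Also $\|z_C\|\lesssim1$. Put
\[
f_2=f_1+\sum_C\min\{1,(2-d(\cdot,C)/\kappa)^+\}\,z_C .
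\]
For small $\kappa$ the summands have disjoint supports, $\|f_2\|\lesssim1$ and $|f_2-f_1|\le1/n$. Near each such cell $C$, the function $f_2-u_C^f\circ\pi_C$ is locally constant.

A small neighborhood of $C\in\Cc_m$ misses $N_j$ for $m<j\le n$. So, by (f), there is an open set $U$ containing $A$ and the complement of a ball, such that $\lip f_2\le1/n$ on $U\setminus(R\cup O)$.

\emph{Step 3.} Let $\psi\colon M\to[0,1]$ be Lipschitz, equal to $1$ near $A$ and outside a ball, and equal to $0$ outside $U$. The set $F=\supp(1-\psi)\setminus O$ is compact and disjoint from $R$, so $f_2$ has slope $0$ on $F$. Lemma~\ref{lem:flat}(a) gives $g$ with $\|g\|\lesssim1$, $\lip g\le1/n$ on $F$, and $|g-f_2|\le1/(n+n\|\psi\|)$. Put $f_3=\psi f_2+(1-\psi)g$. Then $\|f_3\|\lesssim1$, the function $f_3$ has bounded support and equals $f_2$ near $A$, and
\[
\lip f_3\le2/n\quad\text{on }M\setminus(R\cup O).
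\]

\emph{Step 4.} Put $g_n=T^{(n)}f_3$. Then $\|g_n\|\lesssim1$, and $|g_n-f|\lesssim1/n+\varrho_n$ on $B(0,n)$. By (L1), $g_n$ has bounded support, so $\lip g_n(\infty)=0$. By Lemma~\ref{lem:asymptotic}(ii), $\lip g_n\lesssim\eps_n+1/n$ on $M\setminus R$.

It remains to consider $p\in C\in\Cc_m$. Let $f_4=f_3$ if $m\le n$, and $f_4=T_m\cdots T_{n+1}f_3$ if $m>n$. In both cases there is $u\in\U_C$ such that $f_4-u\circ\pi_C$ is locally constant near $C$. By (L2), $g_n=f_4$ on $C$. Hence $g_n\in Y$, and we can take $u_C^{g_n}=u$. By (L2) again, for every large $k$,
\[
g_n-G_pg_n=T^{(k)}(f_4-u\circ\pi_C)\quad\text{near }p .
\]
When $k$ is large enough, (L1) shows that the right-hand side is constant near $p$. Therefore $\omega(g_n)\lesssim\eps_n+1/n$.
\end{proof}

\begin{proposition}\label{prop:predual}
$Y_*$ is isomorphic to the dual of a subspace of $c_0$.
\end{proposition}

\begin{proof}
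The space $\widetilde M=\{(x,y):x\ne y\}$ is locally compact and $\sigma$-compact. So there is a countable family of pairs $(x_k,y_k)$, with finitely many in each compact subset of $\widetilde M$, such that each $(x,y)\in\widetilde M$ satisfies $d(x,x_k)+d(y,y_k)\le d(x_k,y_k)/8$ for some $k$. Put $\mu_k(f)=(f(x_k)-f(y_k))/d(x_k,y_k)$. The triangle inequality gives $\|f\|\le\frac43\sup_k|\mu_k(f)|$.

Use the functionals $\Lambda^{-1}\mu_k$ and $\lambda_{C,i}$ as coordinates. They identify $Y$, isomorphically and weak$^*$ continuously, with a weak$^*$ closed subspace of $\ell_\infty$. Let $|f|$ denote the supremum of the coordinates. We claim that
\begin{equation}\label{eq:ess}
\dist(f,c_0)\le q|f|+8\omega(f)\qquad(f\in Y).
\end{equation}
Any sequence of distinct coordinates has a subsequence of one kind which concentrates at some $p\in M\cup\{\infty\}$. This means that the cells tend to $p$, or that both points of the pairs tend to $p\in M$, or that one of them tends to $\infty$.

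Along such a subsequence, the coordinates of $f-G_pf$ have upper limit at most $8\omega(f)$ in modulus, by \eqref{eq:lambda}. If $p\notin R$, then $G_pf=0$. If $p$ lies in a cell $C$, then $\|u_C^f\|\le|f|$. The coordinates of $G_pf$ then have upper limit at most $q|f|$ in modulus. For pairs this follows from the choice of $\Lambda$, and for cells from Lemma~\ref{lem:asymptotic}(i). This proves \eqref{eq:ess}.

By Proposition~\ref{prop:density}, Lemma~\ref{lem:criterion} applies with the seminorm $8\omega$.
\end{proof}

\subsection{Main results}

\begin{theorem}[Main Theorem]\label{thm:main}
For a proper metric space $M$, the following are equivalent.
\begin{enumerate}
\item $\F(M)$ is isomorphic to an $L$-embedded space.
\item $\F(M)$ is isomorphic to a subspace of an $L$-embedded space.
\item Some bi-Lipschitz equivalent metric on $M$ has costly detours.
\item $\F(M)$ is isomorphic to $L_1[0,1]\oplus W^*$ or to $W^*$, for some closed subspace $W$ of $c_0$.
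\end{enumerate}
The implication $(2)\Rightarrow(3)$ holds for every metric space.
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is trivial, and $(2)\Rightarrow(3)$ is Theorem~\ref{thm:necessity}. Passing to an equivalent metric changes neither properness nor the isomorphism class of $\F(M)$. So $(3)\Rightarrow(4)$ follows from Propositions~\ref{prop:split} and~\ref{prop:predual}. Finally, $L_1[0,1]\oplus_1W^*$ and $W^*$ are $L$-embedded.
\end{proof}

In particular, if $M$ is proper and $\F(M)$ embeds into $L_1$, or into the predual of a von Neumann algebra, then $\F(M)$ is complemented in its bidual.

\begin{remark}
The proof in \cite{B2} writes $\F(M)$ as a quotient of an $L_1$-space and applies a theorem of Godefroy \cite{Godefroy}. That theorem covers all \emph{nicely placed} kernels, that is, those whose unit ball is closed for convergence in measure. Up to isomorphism, this method accounts for every proper example. Indeed, $W^*=\ell_1/W^\perp$, and the unit ball of $W^\perp$ is closed under coordinatewise convergence.
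\end{remark}

\section{Remarks on the one-dimensionality of $L$-embeddability}

We begin with the precise sense in which the property is one-dimensional.

\begin{corollary}\label{cor:onedim}
Let $M$ be separable, and suppose that $\F(M)$ embeds isomorphically into an $L$-embedded space. Then there is a Borel set $R$ of $\sigma$-finite $\Hh^1$-measure such that $\len(\gamma,M\setminus R)=0$ for every fragment $\gamma$. Moreover, $M$ does not contain uncountably many disjoint nonconstant rectifiable curves.
\end{corollary}

\begin{proof}
Both conclusions are bi-Lipschitz invariant. Apply Theorem~\ref{thm:necessity} and Lemma~\ref{lem:countable}.
\end{proof}

Every normed space of dimension at least two, the Sierpi\'nski carpet and the Heisenberg group contain a separable subset with uncountably many disjoint segments. Their free spaces therefore embed into no $L$-embedded space. This strengthens \cite[Theorem A]{B1}. The first conclusion of Corollary~\ref{cor:onedim} is not sufficient, however, even for compact subsets of the plane.

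\begin{corollary}\label{cor:product}
Let $K$ be a compact metric space. If $\F([0,1]\times K)$ embeds isomorphically into an $L$-embedded space, then some Cantor--Bendixson derivative $K^{(j)}$ of finite order is empty. In particular, there is no such embedding if $K\sbs\R$ is homeomorphic to the ordinal interval $[0,\omega^\omega]$.
\end{corollary}

\begin{proof}
Let $\rho$ be an equivalent metric with costly detours, with constant $c$. Let $L(k)$ be the $\rho$-length of $[0,1]\times\{k\}$. The function $L$ lies between two positive constants. Suppose $k_n\to k$ and $k_n\neq k$. Apply \eqref{eq:detour} with $A=[0,1]\times\{k\}$ to the curves $[s,t]\times\{k_n\}$, and sum over a partition of $[0,1]$. This gives $L(k)\le(1-c)\liminf_nL(k_n)$. Hence $L\le(1-c)^j\sup L$ on $K^{(j)}$, and $K^{(j)}$ must be empty for large $j$.
\end{proof}

In the positive direction, the geodesic hypothesis of \cite{B2} can be dropped at the price of a renorming. We also obtain the isomorphic structure of the free spaces considered there.

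\begin{corollary}\label{cor:finite}
If $M$ is proper and $\Hh^1$ is finite on its compact subsets, then $\F(M)$ satisfies the conditions of Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
Given a compact set $A$ and $\eps>0$, choose $\delta$ so that $B=\{x:0<d(x,A)<\delta\}$ satisfies $\Hh^1(B)\le\eps$. Let $\gamma\colon K\to A\cup B$ be a fragment, and put $f=d(\gamma_-,\cdot)$. The affine extension of $f\circ\gamma$ takes every value in $[0,d(\gamma_-,\gamma_+)]$. The values taken on $\gamma^{-1}(B)$ lie in $f(B)$, which has measure at most $\eps$. The remaining values have measure at most $V(\gamma)-\len(\gamma,B)$. Thus $\exc(\gamma)\ge\len(\gamma,M\setminus A)-\eps$, and $M$ has costly detours.
\end{proof}

\begin{remark}\label{rem:nonproper}
Properness cannot be omitted from $(3)\Rightarrow(2)$. The $k$th countably branching diamond graph is obtained from one edge by $k$ rounds of replacing each edge with countably many parallel paths of length two. Let $M$ be the union of these graphs, glued at one vertex. It is uniformly discrete, so it has costly detours. We use the usual midpoint argument (see \cite{BCD}) to show that (2) fails.

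Suppose that $T$ is as in Lemma~\ref{lem:midpoint}, and put $\rho(x,y)=\|T(\delta_x-\delta_y)\|$. Let $x,y$ be the ends of an edge that is replaced at some round, and let $m_1,m_2,\dots$ be the new midpoints. Apply the lemma with
\[
z=T(\delta_y-\delta_x),\qquad \mu_n=2\delta_{m_n}-\delta_x-\delta_y,\qquad F_j=\sup_{n\ge j}\big(\tfrac12d(x,y)-d(\cdot,m_n)\big)^+ .
\]
We find $n$ with $\rho(x,m_n)+\rho(m_n,y)\ge\rho(x,y)+\kappa d(x,y)/4$. So on one of the new edges the ratio $\rho/d$ is larger by at least $\kappa/4$. It follows that $\|T\|\ge k\kappa/4$ for every $k$, which is impossible.
\end{remark}

\end{document}
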